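\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{q}{Question}

\DeclareMathOperator{\Ha}{H}

\title[Failure of Nehari's theorem beyond $S^4$]{Failure of Nehari's Theorem for Multiplicative Hankel Forms in Every Ideal Larger than $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every operator ideal which properly contains the Schatten class $S^4$ contains a Hankel operator on $H^2(\mathbb{T}^\infty)$ without a bounded symbol. The operator can even be chosen to have no symbol in any prescribed Orlicz class of superquadratic growth. Counterexamples were previously known in $S^p$ for $p>4$ and in the intersection of these classes. Together with a recent theorem of Ma, Lu and Zu, our result shows that $S^4$ is maximal among the ideals in which Nehari's theorem holds. We also obtain counterexamples whose singular values lie below any given regular sequence outside $\ell^4$.
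\end{abstract}

\maketitle

\section{Introduction}
A sequence $\varrho\in\ell^2$ generates the multiplicative Hankel form
$$\varrho(a,b)=\sum_{n,m=1}^\infty \varrho_{nm}a_n\overline{b_m}$$
on finitely supported sequences $a$ and $b$. Let $\alpha(n)$ be the sequence of exponents in the prime factorization of $n$. The map $n\mapsto\alpha(n)$ is a bijection from $\mathbb{N}$ onto the set $\mathbb{N}_0^{(\infty)}$ of finitely supported multi-indices, and it turns products into sums. The form can therefore be studied through the function $\sum_n\varrho_nz^{\alpha(n)}$ on the infinite torus $\mathbb{T}^\infty$.

We write $m_\infty$ for the normalised Haar measure of $\mathbb{T}^\infty$, and $H^2(\mathbb{T}^\infty)$ for the closed span in $L^2(\mathbb{T}^\infty)$ of the monomials $z^\alpha$, $\alpha\in\mathbb{N}_0^{(\infty)}$. Given $\phi\in L^2(\mathbb{T}^\infty)$, the Hankel operator $\Ha_\phi$ acts on analytic polynomials by
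$$\widehat{\Ha_\phi f}(\alpha)=\sum_{\beta\in\mathbb{N}_0^{(\infty)}}\widehat{\phi}(\alpha+\beta)\widehat f(\beta),\qquad \alpha\in\mathbb{N}_0^{(\infty)}.$$
If $\widehat\phi(\alpha(n))=\varrho_n$, then its matrix is $(\varrho_{nm})_{n,m\geq1}$. A \emph{symbol} of $\Ha_\phi$ is any $\psi\in L^2(\mathbb{T}^\infty)$ with $\Ha_\psi=\Ha_\phi$, that is, with $\widehat\psi=\widehat\phi$ on $\mathbb{N}_0^{(\infty)}$. The singular values of a compact operator $A$ are denoted by $s_1(A)\geq s_2(A)\geq\dots$, and $A\in S^p$ means that they form a sequence in $\ell^p$. By an \emph{ideal} we mean a two-sided ideal in the algebra of bounded operators on $H^2(\mathbb{T}^\infty)$. It is not required to carry a norm.

In one variable, every bounded Hankel operator has a bounded symbol, by Nehari's theorem \cite{Nehari}. On $\mathbb{T}^\infty$, Helson \cite{Helson} obtained the same conclusion for operators in $S^2$, while Ortega-Cerd\`a and Seip \cite{OS} showed that boundedness alone is not enough. Brevig and Perfekt \cite{BP} found counterexamples in $S^p$ for $p>(1-\log\pi/\log4)^{-1}=5.7388\ldots$ and asked for the full range of such exponents. Bampouras \cite{Bampouras} produced counterexamples for every $p>4$. Very recently, Ma, Lu and Zu \cite[Theorem 1.4]{MLZ} proved the following two statements.
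\begin{enumerate}
\item[(A)] Every Hankel operator in $S^4$ has a continuous symbol.
\item[(B)] There is a Hankel operator in $\bigcap_{p>4}S^p$ with no symbol in $L^r(\mathbb{T}^\infty)$ for any $r>2$.
\end{enumerate}
This threshold is specific to infinitely many variables. On $\mathbb{T}^d$ with $2\leq d<\infty$, Nehari's theorem fails for bounded operators \cite{LPR,MLZ}, but holds in every $S^p$ with $p<\infty$ \cite{BaP,LW}.

Many ideals lie between those in (A) and (B), the weak Schatten class $S^{4,\infty}$ among them. Many function spaces lie between $L^2$ and the spaces $L^r$, $r>2$. This leaves the following question.

\begin{q}
Is there an ideal larger than $S^4$ in which every Hankel operator has a bounded symbol, or at least a symbol with some fixed amount of integrability beyond $L^2$?
\end{q}

Our main result gives a negative answer. In its statement, $L^{2,q}$ is the usual Lorentz space.

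\begin{theo}\label{thm:main}
Let $\mathcal J$ be any ideal with $S^4\subsetneq\mathcal J$, and let $\omega$ be a positive function with $\omega(t)\to0$ as $t\to\infty$. Then there is a compact Hankel operator $\Ha_\phi\in\mathcal J$ without a bounded symbol. Moreover, every symbol $\psi$ of $\Ha_\phi$ satisfies
\begin{equation}\label{eq:tail}
\int_{\{|\psi|>t\}}|\psi|^2\,dm_\infty\geq\omega(t)\qquad\text{for all large }t,
\end{equation}
and
\begin{equation}\label{eq:lorentz}
\psi\notin L^{2,q}(\mathbb{T}^\infty)\qquad\text{for all }q<2.
\end{equation}
\end{theo}

The theorem is sharp in both respects. The case $\mathcal J=S^4$ is excluded by (A), and the conditions $\omega(t)\to0$ and $q<2$ are necessary because $\phi$ itself is a symbol in $L^2$. The choice $\mathcal J=\bigcap_{p>4}S^p$ recovers (B), and with it the theorem of \cite{Bampouras}. For the Schatten--Lorentz classes, Theorem \ref{thm:main} and (A) show that Nehari's theorem holds in $S^{p,q}$ exactly when $p<4$, or $p=4$ and $q\leq4$. In particular, it fails in $S^{4,\infty}$. To exclude symbols with $\int\Theta(|\psi|)\,dm_\infty<\infty$, where $\Theta$ is a given Young function with $\Theta(t)/t^2\to\infty$, take $\omega(t)=\sup_{s\geq t}s^2/\Theta(s)$ for large $t$.

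One can also prescribe a bound for each singular value. The ideal generated by such a bound need not contain $S^4$, so this requires a separate result.

\begin{theo}\label{thm:pointwise}
Let $(\sigma_n)_{n\geq1}$ be a positive nonincreasing sequence with $\sum_n\sigma_n^4=\infty$. Assume that for some $c>0$,
\begin{equation}\label{eq:regular}
m\sigma_m^4\geq c\,n\sigma_n^4\qquad\text{whenever }n\leq m\leq n^2.
\end{equation}
Then for every $\omega$ as above there is a compact Hankel operator $\Ha_\phi$ such that $s_n(\Ha_\phi)\leq\sigma_n$ for all $n$, and all of whose symbols satisfy \eqref{eq:tail} and \eqref{eq:lorentz}.
\end{theo}

In view of (A), a bound $s_n(\Ha_\phi)\leq\sigma_n$ obeying \eqref{eq:regular} guarantees a bounded symbol if and only if $\sum_n\sigma_n^4<\infty$. For example, the bound $s_n(\Ha_\phi)\leq(n\log(n+1))^{-1/4}$ does not guarantee one. We have not been able to decide whether \eqref{eq:regular} can be removed, or equivalently whether Nehari's theorem fails in every ideal that is not contained in $S^4$. Theorem \ref{thm:main} shows that, for every such ideal $\mathcal J$, it fails in $\mathcal J+S^4$.

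The proofs use neither (A) nor (B). They rest on a family of polynomials whose Hankel operators can be diagonalised exactly, and whose squared moduli average to Riesz products. The family has infinitely many free parameters, which we fit to the given ideal. Several ingredients come from earlier work. Products of linear forms in separate variables, tested against themselves, were used by Ortega-Cerd\`a and Seip \cite{OS}; see also \cite{BP,Brevig}. The orthonormal system $(e_E)$ below and a reduction to $2\times2$ blocks appear in \cite{Bampouras}. The estimate \eqref{eq:L1} is the computation behind Kakutani's theorem on product measures \cite{Kakutani}. The example in (B) was obtained differently, from determinants of matrices of linear forms.

\section{Proof of Theorem \ref{thm:main}}
We call a sequence $(\varepsilon_j)_{j\geq1}$ \emph{admissible} if
$$0<\varepsilon_j<1,\qquad \varepsilon_j\to0,\qquad \sum_{j=1}^\infty\varepsilon_j^4=\infty.$$
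For a finite set $E\subset\mathbb{N}$ we put $\varepsilon_E=\prod_{j\in E}\varepsilon_j$, with $\varepsilon_\emptyset=1$. Only finitely many of these products exceed a given positive number. We may therefore list them in nonincreasing order, with \emph{two} entries for each set $E$. We denote the resulting sequence by $(\gamma_n)_{n\geq1}$. Both theorems will be deduced from the next lemma.

\begin{lem}\label{lem}
Let $(\varepsilon_j)$ be admissible, let $\delta>0$, and let $\omega$ be as in Theorem \ref{thm:main}. Then there is $\phi\in H^2(\mathbb{T}^\infty)$ such that $\Ha_\phi$ is compact,
$$s_n(\Ha_\phi)\leq\delta\gamma_n,\qquad n\geq1,$$
and every symbol of $\Ha_\phi$ satisfies \eqref{eq:tail} and \eqref{eq:lorentz}.
\end{lem}

\begin{proof}
Write $[N]=\{1,\dots,N\}$. We rename the coordinates of $\mathbb{T}^\infty$ as $u_j,v_j$, where $j\geq1$, and $w_{N,E}$, where $N\geq1$ and $E\subset[N]$. Set
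$$L_j=\frac{u_j+v_j}{\sqrt2},\qquad e_E=\prod_{j\in E}L_j,\qquad p_N(E)=\prod_{j\in E}\varepsilon_j^2\prod_{j\in[N]\setminus E}(1-\varepsilon_j^2).$$
The functions $e_E$ form an orthonormal system, and for $T\subset[N]$ we have
\begin{equation}\label{eq:marginal}
\sum_{E:\,T\subset E\subset[N]}p_N(E)=\varepsilon_T^2.
\end{equation}
Our building blocks are the polynomials
$$F_N=\sum_{E\subset[N]}\sqrt{p_N(E)}\,w_{N,E}\,e_E,\qquad N\geq1.$$
They are mutually orthogonal, and $\|F_N\|_{L^2}=1$ by \eqref{eq:marginal} with $T=\emptyset$.

\medskip
\emph{The size of $F_N$.} Write $u_j\overline{v_j}=e^{i\theta_j}$. The angles $\theta_j$ are independent and uniformly distributed, and $|L_j|^2=1+\cos\theta_j$. The average of $|F_N|^2$ over the variables $w_{N,E}$ is therefore the Riesz product
$$R_N=\sum_{E\subset[N]}p_N(E)|e_E|^2=\prod_{j=1}^N\bigl(1-\varepsilon_j^2+\varepsilon_j^2|L_j|^2\bigr)=\prod_{j=1}^N(1+\varepsilon_j^2\cos\theta_j).$$
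For $|x|\leq1$ we have
$$1+\frac x2-\sqrt{1+x}=\frac{x^2/4}{1+x/2+\sqrt{1+x}}\geq\frac{x^2}{12}.$$
Hence Cauchy--Schwarz in the variables $w_{N,E}$ gives
\begin{equation}\label{eq:L1}
\|F_N\|_{L^1}\leq\int_{\mathbb{T}^\infty}\sqrt{R_N}\,dm_\infty\leq\prod_{j=1}^N\Bigl(1-\frac{\varepsilon_j^4}{24}\Bigr)\longrightarrow0.
\end{equation}

For \eqref{eq:lorentz} we need the stronger fact that
\begin{equation}\label{eq:weak}
\|F_N\|_{L^{2,\infty}}^2=\sup_{t>0}t^2m_\infty(|F_N|>t)\longrightarrow0.
\end{equation}
Expanding $|F_N|^4$, we see that its average over the variables $w_{N,E}$ is at most $2R_N^2$. Let $\nu$ be the product of the probability measures $(1+\varepsilon_j^2\cos\theta_j)\,d\theta_j/2\pi$. By Chebyshev's inequality in the variables $w_{N,E}$,
\begin{align*}
t^2m_\infty(|F_N|>t)&\leq\int_{\mathbb{T}^\infty}\min\Bigl(t^2,\frac{2R_N^2}{t^2}\Bigr)dm_\infty\\
&\leq2\int_{\mathbb{T}^\infty}\min\Bigl(\frac{t^2}{R_N},\frac{R_N}{t^2}\Bigr)R_N\,dm_\infty
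=2\int e^{-|\log R_N-2\log t|}\,d\nu.
\end{align*}
With respect to $\nu$, the function $\log R_N$ is the sum of the independent and uniformly bounded random variables $\log(1+\varepsilon_j^2\cos\theta_j)$, $j\leq N$. Their variances are $\varepsilon_j^4/2+O(\varepsilon_j^6)$, so the variance of $\log R_N$ tends to infinity. By the central limit theorem, the distribution functions of the standardised sums converge uniformly to the normal one. Thus for every fixed $K>0$,
$$\sup_{y\in\mathbb{R}}\nu(|\log R_N-y|\leq K)\longrightarrow0.$$
It follows that $\limsup_N\|F_N\|_{L^{2,\infty}}^2\leq2e^{-K}$ for every $K$, which proves \eqref{eq:weak}.

\medskip
\emph{The function $\phi$ and its symbols.} Choose $0<t_1<t_2<\dots$ tending to infinity such that $\omega(t)\leq\delta^24^{-k-1}$ for $t\geq t_k$. By \eqref{eq:L1} and \eqref{eq:weak}, there are $N_1<N_2<\dots$ with
$$t_{k+1}\|F_{N_k}\|_{L^1}\leq\delta2^{-k-1},\qquad\|F_{N_k}\|_{L^{2,\infty}}\leq2^{-k^2}.$$
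We define
$$\phi=\delta\sum_{k=1}^\infty2^{-k}F_{N_k}\in H^2(\mathbb{T}^\infty).$$
Let $\psi$ be a symbol of $\Ha_\phi$. Since $F_{N_k}$ is an analytic polynomial,
\begin{equation}\label{eq:test}
\langle\psi,F_{N_k}\rangle=\langle\phi,F_{N_k}\rangle=\delta2^{-k}.
\end{equation}
For $t_k\leq t\leq t_{k+1}$, we split the integral on the left according to whether $|\psi|\leq t$, and obtain
$$\delta2^{-k}\leq t\|F_{N_k}\|_{L^1}+\Bigl(\int_{\{|\psi|>t\}}|\psi|^2dm_\infty\Bigr)^{1/2}.$$
The first term on the right is at most $\delta2^{-k-1}$, so the last integral is at least $\delta^24^{-k-1}\geq\omega(t)$. This proves \eqref{eq:tail} for all $t\geq t_1$.

Suppose next that $\psi\in L^{2,q}$ for some $q<2$. These spaces increase with $q$, so we may assume that $q>1$. The conjugate exponent then satisfies $2<q'<\infty$. In terms of decreasing rearrangements,
$$\|F_N\|_{L^{2,q'}}^{q'}=\int_0^1\bigl(x^{1/2}F_N^*(x)\bigr)^{q'}\frac{dx}{x}\leq\|F_N\|_{L^{2,\infty}}^{q'-2}\|F_N\|_{L^2}^2.$$
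By \eqref{eq:test} and H\"older's inequality for Lorentz spaces,
$$\delta2^{-k}\leq\|\psi\|_{L^{2,q}}\,2^{-k^2(1-2/q')}.$$
This is false for large $k$, and \eqref{eq:lorentz} follows.

\medskip
\emph{The singular values.} If $L$ is one of the linear forms $L_j$ or $w_{N,E}$, then on the Hardy space in the variables of $L$ we have
$$\Ha_L=\langle\cdot,1\rangle L+\langle\cdot,L\rangle1.$$
Also, $\Ha_1=\langle\cdot,1\rangle1$ in any set of variables. The Hankel operator of a product of functions in disjoint sets of variables is the tensor product of their Hankel operators. Hence
\begin{equation}\label{eq:term}
\Ha_{w_{N,E}e_E}=\sum_{T\subset E}\Bigl(\langle\cdot,e_T\rangle\,w_{N,E}e_{E\setminus T}+\langle\cdot,w_{N,E}e_{E\setminus T}\rangle\,e_T\Bigr).
\end{equation}
For a finite set $T\subset\mathbb{N}$, put
$$h_T=\delta\sum_{k=1}^\infty2^{-k}\sum_{E:\,T\subset E\subset[N_k]}\sqrt{p_{N_k}(E)}\,w_{N_k,E}\,e_{E\setminus T}.$$
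We sum \eqref{eq:term} over the terms of $\phi$. Only finitely many terms contribute to any one matrix entry, and we get the matrix identity
\begin{equation}\label{eq:diagonal}
\Ha_\phi=\sum_T\bigl(\langle\cdot,e_T\rangle h_T+\langle\cdot,h_T\rangle e_T\bigr).
\end{equation}
The functions $w_{N,E}e_{E\setminus T}$, indexed by the triples $(N,E,T)$ with $T\subset E\subset[N]$, are orthonormal. They are also orthogonal to all functions of the variables $u_j,v_j$ alone. Thus the functions $e_T$ and $h_T$ together form an orthogonal system, and \eqref{eq:marginal} gives
$$\|h_T\|_{L^2}^2=\delta^2\varepsilon_T^2\sum_{k:\,T\subset[N_k]}4^{-k}\leq\delta^2\varepsilon_T^2.$$
By \eqref{eq:diagonal}, $\Ha_\phi$ is the orthogonal sum of a zero operator and the blocks
$$\begin{pmatrix}0&\|h_T\|_{L^2}\\ \|h_T\|_{L^2}&0\end{pmatrix}.$$
It is therefore compact, and its singular values are the numbers $\|h_T\|_{L^2}$, each taken twice. This gives $s_n(\Ha_\phi)\leq\delta\gamma_n$.
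\end{proof}

We now prove Theorem \ref{thm:main}. Every proper ideal consists of compact operators \cite{Calkin}. So, whether or not $\mathcal J$ is proper, it contains a compact operator $A_0\notin S^4$. The numbers $\sigma_n=s_n(A_0)$ are positive and decrease to $0$, and $\sum_n\sigma_n^4=\infty$. A comparison of Schmidt expansions shows that any compact operator $A$ with $s_n(A)\leq\sigma_n$ for all $n$ has the form $XA_0Y$ with $X$ and $Y$ bounded, and so belongs to $\mathcal J$. It is thus enough to find an admissible sequence for which the operator of Lemma \ref{lem}, with $\delta=1$, splits as
\begin{equation}\label{eq:split}
\Ha_\phi=A+B,\qquad s_n(A)\leq\sigma_n,\qquad B\in S^4.
\end{equation}

We choose the $\varepsilon_j$ in consecutive blocks $I_k=\{d_{k-1}+1,\dots,d_k\}$, where $d_0=0$. At the same time we choose pairwise disjoint sets $P_j\subset\mathbb{N}$. For $j\in I_k$ we require that
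\begin{equation}\label{eq:slots}
\varepsilon_j^4\leq\frac1{4k},\qquad |P_j|=2^{d_{k-1}+1},\qquad\varepsilon_j\leq\sigma_n\quad\text{for }n\in P_j,
\end{equation}
and for each block we require that
\begin{equation}\label{eq:lambda}
\frac1{4k}\leq\lambda_k:=\sum_{j\in I_k}\varepsilon_j^4\leq\frac1{2k}.
\end{equation}
Suppose that the first $k-1$ blocks have been chosen, and let $M=2^{d_{k-1}+1}$. Take an integer $n_0$ that is larger than all elements of the sets $P_j$ chosen so far and satisfies $\sigma_{n_0}^4\leq1/(4k)$. By monotonicity,
$$\sum_{i=1}^\infty\sigma_{n_0+Mi}^4\geq\frac1M\sum_{n\geq n_0+M}\sigma_n^4=\infty.$$
Let $\ell$ be the first index at which the partial sums on the left reach $1/(4k)$. Put $d_k=d_{k-1}+\ell$, and for $j=d_{k-1}+i$ with $1\leq i\leq\ell$ define
$$\varepsilon_j=\sigma_{n_0+Mi},\qquad P_j=\{n:\ n_0+M(i-1)<n\leq n_0+Mi\}.$$
Then \eqref{eq:slots} and \eqref{eq:lambda} hold, and they show that the resulting sequence is admissible.

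Call a nonempty finite set $E$ \emph{simple} if it has exactly one element in the last block that it meets. Let $\Lambda\subset\mathbb{N}$ be the set of positions in the list $(\gamma_n)$ that come from simple sets. For $j\in I_k$ there are $2^{d_{k-1}}$ simple sets with largest element $j$. They account for $|P_j|$ entries of the list, and each of these entries is at most $\varepsilon_j$. Matching them with the elements of $P_j$ and using \eqref{eq:slots}, we obtain an injective map $\pi:\Lambda\to\mathbb{N}$ such that
\begin{equation}\label{eq:simple}
\gamma_n\leq\sigma_{\pi(n)},\qquad n\in\Lambda.
\end{equation}

Every other nonempty finite set is, for a unique $k$, the union of a subset of $[d_{k-1}]$ and a set $T\subset I_k$ with $|T|\geq2$. We have
$$\sum_{T\subset I_k,\ |T|\geq2}\varepsilon_T^4\leq\sum_{i=2}^\infty\frac{\lambda_k^i}{i!}\leq\frac{\lambda_k^2}{2}e^{\lambda_k},$$
and \eqref{eq:lambda} gives $\lambda_1+\dots+\lambda_k\leq(1+\log k)/2$. Including the two entries from the empty set, we find that
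\begin{align}\label{eq:rest}
\sum_{n\notin\Lambda}\gamma_n^4&=2+2\sum_{k=1}^\infty\ \prod_{j\leq d_{k-1}}(1+\varepsilon_j^4)\sum_{T\subset I_k,\ |T|\geq2}\varepsilon_T^4\nonumber\\
&\leq2+\sum_{k=1}^\infty\lambda_k^2e^{\lambda_1+\dots+\lambda_k}\leq2+\sum_{k=1}^\infty\frac{\sqrt{ek}}{4k^2}<\infty.
\end{align}

Finally, take a Schmidt expansion $\Ha_\phi=\sum_ns_n(\Ha_\phi)\langle\cdot,x_n\rangle y_n$. Let $A$ be the part of the sum over $n\in\Lambda$, and let $B$ be the remaining part. Since $s_n(\Ha_\phi)\leq\gamma_n$, inequality \eqref{eq:simple} gives $s_n(A)\leq\sigma_n$ for all $n$, and \eqref{eq:rest} gives $B\in S^4$. This establishes \eqref{eq:split} and completes the proof. \qed

\section{Proof of Theorem \ref{thm:pointwise}}
By Lemma \ref{lem} with $\delta$ small, it suffices to find an admissible sequence for which $\gamma_n=O(\sigma_n)$. Taking $m=n$ in \eqref{eq:regular} shows that $c\leq1$. Put
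$$a_n=n\sigma_n^4,\qquad V_0=1,\qquad V_n=1+\sum_{i=1}^n\sigma_i^4,$$
and define $\varepsilon_j>0$ by
$$\varepsilon_j^4=\frac{c\,\sigma_j^4}{2V_j}.$$
Then $\varepsilon_j<1$ and $\varepsilon_j\leq\sigma_j$, and $\varepsilon_j\to0$ because $V_j\to\infty$. For every fixed $n$,
$$\sum_{j=n+1}^N\frac{\sigma_j^4}{V_j}\geq1-\frac{V_n}{V_N}\longrightarrow1\qquad\text{as }N\to\infty.$$
Hence $\sum_j\varepsilon_j^4$ diverges, and the sequence is admissible.

We need two preliminary estimates. Since $\sigma_i^4=V_i-V_{i-1}$, comparison with integrals yields
$$\sum_{l=1}^i\frac{\sigma_l^4}{V_l}\leq\log V_i,\qquad\sum_{i=1}^\infty\frac{\sigma_i^4}{V_i^{3/2}}\leq2.$$
Grouping the finite sets $T\subset\mathbb{N}$ by their largest element, with $\max\emptyset=0$, we get
\begin{equation}\label{eq:sumT}
\sum_T\frac{c^{-|T|}\varepsilon_T^4}{V_{\max T}}=1+\sum_{i=1}^\infty\frac{\sigma_i^4}{2V_i^2}\prod_{l<i}\Bigl(1+\frac{\sigma_l^4}{2V_l}\Bigr)\leq1+\frac12\sum_{i=1}^\infty\frac{\sigma_i^4}{V_i^{3/2}}\leq2.
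\end{equation}
The second estimate is that, for every integer $k\geq1$,
\begin{equation}\label{eq:iterated}
a_j\leq c^{-k}a_m\qquad\text{whenever }j\leq m\leq j^{2k}.
\end{equation}
Indeed, since $2k\leq2^k$, the chain $\min(m,j^{2^i})$, $0\leq i\leq k$, runs from $j$ to $m$, and \eqref{eq:regular} applies to each pair of consecutive terms.

Now fix $m\geq1$. We claim that fewer than $4m$ sets $E$ satisfy $\varepsilon_E>\sigma_m$. For each $k\geq1$, there are at most $\sqrt m/k!$ sets with $|E|=k$ and $(\max E)^{2k}<m$. Together with the empty set, these account for at most $e\sqrt m$ sets.

Let $E$ be any other set with $\varepsilon_E>\sigma_m$. Write $k=|E|$, $j=\max E$ and $T=E\setminus\{j\}$, so that $m\leq j^{2k}$. We also have $j<m$, because $\sigma_m<\varepsilon_E\leq\varepsilon_j\leq\sigma_j$. Thus \eqref{eq:iterated} applies, and
$$\frac{a_m}{m}=\sigma_m^4<\varepsilon_T^4\varepsilon_j^4=\varepsilon_T^4\,\frac{c\,a_j}{2jV_j}\leq\frac{a_m}{2j}\cdot\frac{c^{-|T|}\varepsilon_T^4}{V_{\max T}}.$$
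In other words,
$$j<\frac m2\cdot\frac{c^{-|T|}\varepsilon_T^4}{V_{\max T}}.$$
For a given $T$, the right-hand side bounds the number of possible values of $j$. Summing over $T$ and using \eqref{eq:sumT}, we see that there are at most $m$ such sets $E$. The claim follows, since $e\sqrt m+m<4m$.

Each set contributes two entries to $(\gamma_n)$, so the claim gives $\gamma_{8m}\leq\sigma_m$ for all $m$. For $n\geq128$, let $m=\lfloor n/8\rfloor$. Then $8m\leq n\leq16m\leq m^2$, and one more application of \eqref{eq:regular} gives
$$\gamma_n^4\leq\sigma_m^4\leq\frac{n}{cm}\,\sigma_n^4\leq\frac{16}{c}\,\sigma_n^4.$$
Hence $\gamma_n=O(\sigma_n)$, as required. \qed

\end{document}
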